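\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{CZ}{Calder\'on--Zygmund theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\title{A Short Proof of the Weighted Bounds in the Laguerre--Dunkl\\
and Laguerre-Symmetrized Settings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nowak, Stempak and Szarek proved weighted $L^p$ and weak type $(1,1)$ bounds
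for the heat maximal operator, Riesz transforms, Laplace and Laplace--Stieltjes
multipliers, $g$-functions and area integrals of the $\Z_2^d$ Dunkl harmonic
oscillator and of the symmetrized Laguerre operator. We give a short proof of
their two main theorems, for all orders, all parameters
$\alpha\in(-1,\infty)^d$ and all reflection invariant $A_p$ weights. No
derivative of the heat kernel is computed. The kernel itself is estimated at
complex points, and Cauchy's formula shows that this estimate is inherited by
all its classical and Dunkl derivatives.

\medskip\noindent
\emph{Key words:} Dunkl harmonic oscillator; negative multiplicity; Gaussian
bound; Cauchy's inequality; Riesz transform; square function; Muckenhoupt weight

\smallskip\noindent
\emph{2020 Mathematics Subject Classification:} 42C10; 42B20; 42B25; 42B15
\end{abstract}

\section{Introduction}\label{sec:intro}

The Dunkl harmonic oscillator arises from $-\Delta+\|x\|^2$ when partial
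derivatives are replaced by Dunkl operators \cite{D}. For the reflection group
$\Z_2^d$ its eigenfunctions are built from Laguerre polynomials, and one speaks
of the Laguerre--Dunkl setting. It depends on a parameter
$\alpha\in(-1,\infty)^d$, and the multiplicities $\alpha_i+1/2$ may be negative.
Nowak, Stempak and Szarek \cite[Theorem~3.1]{NSS} showed that in this whole
range five basic families of operators satisfy weighted $L^p$ and weak type
$(1,1)$ inequalities. They obtained the same conclusion
\cite[Theorem~3.7]{NSS} in the Laguerre-symmetrized setting of \cite{NoSt5}.
Our aim is to prove both theorems by one short argument.

The difficulty lies in the kernel estimates. In \cite{NSS} the heat kernel is
split according to parity, each part is written as a sum of integrals of
Schl\"afli type taken from \cite{NoSz}, and these are differentiated by Fa\`a
di Bruno's formula. A further lemma, modelled on one in \cite{NoSz}, converts
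the resulting sums into Calder\'on--Zygmund estimates. The area integrals need
additional integral estimates due to Castro and Szarek \cite{CaSz}. We know of
no other proof that covers all the operators and all $\alpha$.

We use instead the fact that the heat kernel is an entire function of the space
variables. The classical growth estimate for Bessel functions, which is the
same for every order, gives a Gaussian bound for the kernel within distance
$O(\sqrt{\tanh t})$ of the real domain (Lemma~\ref{lem:heat}). By Cauchy's
formula a bound of this kind survives differentiation, and also the division by
a coordinate that occurs in a Dunkl operator (Lemma~\ref{lem:stable}). These
two lemmas dispose of derivatives of all orders at once, and the standard
estimates follow by one change of variable. We need no integral representation
of Bessel functions, no parity decomposition and no pointwise bounds for
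eigenfunctions. Apart from classical formulas for special functions, we quote
only the weighted maximal theorem and the Calder\'on--Zygmund theorem on spaces
of homogeneous type.

The surrounding steps follow known ideas. The use of Calder\'on--Zygmund theory
on an orthant, and of the parameter $\tanh t$, is as in \cite{NSS} and its
predecessors. Gaussian bounds in the orbit distance for the heat kernel of the
Dunkl Laplacian and its derivatives are due to Anker, Dziuba\'nski and Hejna
\cite[Section~4]{ADH}, see also \cite{ABDH} for $\Z_2^d$; these papers assume
non-negative multiplicities. For Laguerre expansions of Hermite type, Bui
\cite{Bui} and Bui and Duong \cite{BD} treat higher-order Riesz transforms
through bounds for derivatives of the heat kernel. Splitting a time-truncated
operator into blocks indexed by pairs of chambers appears in \cite{HLLSW} under
the name of chamber lifting. Smoothing the cone in an area integral is a
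standard device, see Lerner \cite{Ler}. Finally, Cauchy's formula in the
\emph{time} variable is a familiar tool for heat kernels, see Davies \cite{Da}.
Our contribution is to apply it in the space variables, within a class of
kernels that the Dunkl operators preserve.

Section~\ref{sec:prel} describes the two settings. In Section~\ref{sec:main} we
state the theorem and deduce it from kernel estimates, which are proved in
Section~\ref{sec:ker}. A short appendix justifies differentiation under the
integral sign.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}

Fix $d\ge1$ and $\alpha\in(-1,\infty)^d$, and put
\begin{gather*}
d\mu(x)=\prod_{i=1}^d|x_i|^{2\alpha_i+1}\,dx,\qquad
\lambda_0=\sum_{i=1}^d(2\alpha_i+2)>0,\qquad X=[0,\infty)^d .
\end{gather*}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the inner product
and norm of $L^2(d\mu)=L^2(\R^d,d\mu)$, and $\|\cdot\|$ for the Euclidean norm
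in $\R^d$ or $\C^d$. Balls in $\R^d$ are denoted by $B(x,r)$ and coordinate
vectors by $e_i$. For $k\in\N^d=\{0,1,\ldots\}^d$ we let $|k|=k_1+\dots+k_d$.
The reflection $\sigma_i$ changes the sign of the $i$th coordinate, and
$\sigma_if=f\circ\sigma_i$. For $\eps\in\{-1,1\}^d$ let
$\eps x=(\eps_1x_1,\ldots,\eps_dx_d)$. The orbit distance is
\begin{gather*}
\rho(x,y)=\min_\eps\|\eps x-y\|
=\Big(\sum_{i=1}^d\big(|x_i|-|y_i|\big)^2\Big)^{1/2}.
\end{gather*}
Constants implicit in $\lesssim$ and $\simeq$ may depend on the fixed data
($d$, $\alpha$, the operator, the exponent and the weight), but not on points,
radii, times, indices or functions.

Volumes will be measured by
\begin{gather*}
V(x,r)=\prod_{i=1}^d r\,(r+|x_i|)^{2\alpha_i+1},\qquad x\in\R^d,\quad r>0 .
\end{gather*}
The derivative of the logarithm of the $i$th factor with respect to $\log r$
lies between the positive numbers $1$ and $2\alpha_i+2$. Hence there are
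$0<a\le b$ such that
\begin{gather}\label{V1}
u^a\le\frac{V(x,ur)}{V(x,r)}\le u^b,\qquad u\ge1 .
\end{gather}
Directly from the definition,
\begin{gather}\label{V2}
V(z,r)\simeq V(x,r),\qquad \|x-z\|\le 2r .
\end{gather}
For $x\ge0$ and $\beta>-1$ the integrals of $|y|^{2\beta+1}$ over $(x-r,x+r)$
and over $(x,x+r)$ are both comparable to $r(r+x)^{2\beta+1}$; consider
$x\ge2r$ and $x<2r$ separately. Taking products and using \eqref{V1}, we get
\begin{gather}\label{V3}
\mu(B(x,r))\simeq\mu\big(x+(-r,r)^d\big)\simeq V(x,r),\qquad
\mu(B(x,r)\cap X)\simeq V(x,r)\quad\text{if }x\in X .
\end{gather}
Thus $\R^d$ and $X$, with $\mu$ and the Euclidean distance, are spaces of
homogeneous type. We denote their Muckenhoupt classes by $A_p^\alpha$ and
$A_p^{\alpha,+}$. By \eqref{V3}, a weight in $A_p^\alpha$ restricts to a weight
in $A_p^{\alpha,+}$.

Let $M$ be the Hardy--Littlewood maximal operator of $(\R^d,\mu)$. For
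$W\in A_p^\alpha$ it is bounded on $L^p(Wd\mu)$ if $1<p<\infty$, and from
$L^1(Wd\mu)$ to weak $L^1(Wd\mu)$ if $p=1$; see \cite{Cal}. If $W$ is
reflection invariant, the same holds for $\M f(x)=\sum_\eps Mf(\eps x)$. For
$c>0$ define the Gaussian
\begin{gather*}
H^c_r(x,y)=\frac1{V(x,r)}\exp\Big({-}c\,\frac{\rho(x,y)^2}{r^2}\Big).
\end{gather*}
The set $\{y\colon\rho(x,y)<2^lr\}$ is the union of the balls $B(\eps x,2^lr)$,
so \eqref{V1} and \eqref{V3} give
\begin{gather}\label{max}
\int_{\R^d}H_r^c(x,y)|f(y)|\,d\mu(y)
\lesssim\Big(1+\sum_{l\ge1}2^{lb}e^{-c4^{l-1}}\Big)\M f(x)\lesssim\M f(x).
\end{gather}

\subsection{Laguerre--Dunkl setting}

The Dunkl operators, the first order derivatives and the oscillator are
\begin{gather*}
T_i=\partial_{x_i}+\frac{\alpha_i+1/2}{x_i}(1-\sigma_i),\qquad
\mathfrak D_i=T_i+x_i,\qquad \mathfrak D_i^*=-T_i+x_i,\qquad
\mathfrak L=\sum_{i=1}^d\big(x_i^2-T_i^2\big).
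\end{gather*}
For $d=1$ let $h_{2l}$ and $h_{2l+1}$ be the normalizations in $L^2(d\mu)$ of
$(-1)^le^{-x^2/2}L_l^{\alpha}(x^2)$ and
$(-1)^lxe^{-x^2/2}L_l^{\alpha+1}(x^2)$, where $L_l^\alpha$ are the Laguerre
polynomials. Their tensor products $h_k$, $k\in\N^d$, form an orthonormal basis
of $L^2(d\mu)$. We set $h_k=0$ for $k\in\Z^d\setminus\N^d$. The differentiation
rules for Laguerre polynomials read (see \cite{Ro} or \cite[Section~2.3]{NSS})
\begin{gather}\label{ladder}
\mathfrak D_ih_k=\gamma_i(k_i)\,h_{k-e_i},\qquad
\mathfrak D_i^*h_k=\gamma_i(k_i+1)\,h_{k+e_i},\qquad
\mathfrak Lh_k=(\lambda_0+2|k|)h_k,
\end{gather}
where $\gamma_i(l)=\sqrt{2l}$ for even $l$ and
$\gamma_i(l)=\sqrt{2l+4\alpha_i+2}$ for odd $l$.

\subsection{Laguerre-symmetrized setting}

Here the first order derivatives and the oscillator are
\begin{gather*}
\mathbb D_i=T_i+x_i\sigma_i,\qquad
\mathbb L=\mathfrak L+\sum_{i=1}^d(1-\sigma_i).
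\end{gather*}
Since $\sigma_ih_k=(-1)^{k_i}h_k$, the $h_k$ are eigenfunctions of $\mathbb L$
as well. The basis used in \cite{NSS} differs from $\{h_k\}$ by signs, which
affect none of the operators below. Moreover,
\begin{gather}\label{ladder2}
\mathbb D_ih_k=\mathfrak D_ih_k\quad\text{for even }k_i,\qquad
\mathbb D_ih_k=-\mathfrak D_i^*h_k\quad\text{for odd }k_i .
\end{gather}

\subsection{Common notation and the heat kernel}

From now on the two settings are treated together. We put $\theta=0$,
$L=\mathfrak L$ in the first, and $\theta=1$, $L=\mathbb L$ in the second. Then
\begin{gather*}
Lh_k=\lambda_kh_k,\qquad
\lambda_k=\lambda_0+2|k|+2\theta\,\#\{i\colon k_i\text{ is odd}\}\simeq1+|k| .
\end{gather*}
Let $D$ be any composition of $n\ge0$ first order derivatives of the setting,
let $m\in\N$, and put
\begin{gather*}
P=DL^m,\qquad N=n+2m .
\end{gather*}
By \eqref{ladder} and \eqref{ladder2}, a first order derivative takes $h_k$ to
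$h_{\pi(k)}$ times a factor $O(\sqrt{1+|k|})$, where $\pi(k)$ is $k-e_i$,
$k+e_i$ or $k-(-1)^{k_i}e_i$. In each case $\pi$ is a bijection of $\Z^d$.
Therefore
\begin{gather}\label{orth}
\text{the functions $Ph_k$, $k\in\N^d$, are pairwise orthogonal, and}\quad
\|Ph_k\|_2\lesssim\lambda_k^{N/2}.
\end{gather}

For $\beta>-1$ let $\I_\beta(u)=u^{-\beta}I_\beta(u)$, where $I_\beta$ is the
modified Bessel function. This is an even entire function, equal to
$v^{-\beta}J_\beta(v)$ with $v=\pm iu$. The classical asymptotics
\cite[Section~5.11]{Leb} give $|J_\beta(v)|\lesssim|v|^{-1/2}e^{|\im v|}$ for
$\re v\ge0$, $|v|\ge1$. Consequently
\begin{gather}\label{bessel}
|\I_\beta(u)|+|u\,\I_{\beta+1}(u)|\lesssim(1+|u|)^{-\beta-1/2}e^{|\re u|},
\qquad u\in\C .
\end{gather}

The kernel of $e^{-tL}$ is $G_t(z,w)=\sum_ke^{-t\lambda_k}h_k(z)h_k(w)$. The
Hille--Hardy formula \cite[(4.17.6)]{Leb}, applied to the even and to the odd
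indices in each coordinate, sums this series. With $s=\sinh2t$ and
$u_i=z_iw_i/s$,
\begin{gather}\label{mehler}
G_t(z,w)=\prod_{i=1}^d\frac1{2s^{\alpha_i+1}}
\exp\Big({-}\frac{\coth2t}2\big(z_i^2+w_i^2\big)\Big)
\Big[\I_{\alpha_i}(u_i)+e^{-2\theta t}u_i\,\I_{\alpha_i+1}(u_i)\Big].
\end{gather}
The Hille--Hardy series is the Taylor series, in the variable $e^{-4t}$, of a
function holomorphic on the product of $\C^2$ and the unit disc. So
\eqref{mehler} holds for all $z,w\in\C^d$, and the series for $G_t$ may be
differentiated term by term. In particular,
\begin{gather}\label{heateq}
\partial_t^mDG_t=(-1)^mPG_t .
\end{gather}
Here and below $\sigma_i$, $T_i$, $D$, $L$ and $P$ act on the first variable of
a kernel.

\section{Main result}\label{sec:main}

\subsection{The operators and the theorem}

We consider the following operators, in either setting.
\begin{description}\itemsep=0pt
\item[{\rm (I)}] The maximal operator $f\mapsto\sup_{t>0}|e^{-tL}f|$.
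\item[{\rm (II)}] The Riesz transforms
$f\mapsto\sum_k\lambda_k^{-n/2}\langle f,h_k\rangle Dh_k$, where $n\ge1$.
\item[{\rm (III)}] The multipliers
$\mathfrak m(L)f=\sum_k\mathfrak m(\lambda_k)\langle f,h_k\rangle h_k$, where
either
\begin{gather*}
\text{(a)}\quad\mathfrak m(\lambda)=\lambda\int_0^\infty e^{-t\lambda}\psi(t)\,dt
\qquad\text{or}\qquad
\text{(b)}\quad\mathfrak m(\lambda)=\int_{(0,\infty)}e^{-t\lambda}\,d\nu(t).
\end{gather*}
Here $\psi\in L^\infty(0,\infty)$, and $\nu$ is a signed or complex Borel
measure with $\int e^{-t\lambda_0}\,d|\nu|(t)<\infty$.
\item[{\rm (IV)}] The $g$-functions, where $N=n+2m\ge1$,
\begin{gather*}
g(f)(x)=\bigg(\int_0^\infty
\big|t^{N/2}\partial_t^mDe^{-tL}f(x)\big|^2\,\frac{dt}t\bigg)^{1/2}.
\end{gather*}
\item[{\rm (V)}] The Lusin area integrals, where again $N\ge1$,
\begin{gather*}
S(f)(x)=\bigg(\int_0^\infty\!\!\int_{B(x,\sqrt t)}
\big|t^{N/2}\partial_t^mDe^{-tL}f(z)\big|^2\,
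\frac{d\mu(z)}{\mu\big(x+(-\sqrt t,\sqrt t)^d\big)}\,\frac{dt}t\bigg)^{1/2}.
\end{gather*}
\end{description}
The operators (II) and (III) are defined and bounded on $L^2(d\mu)$, by
\eqref{orth} and the boundedness of the sequence $\mathfrak m(\lambda_k)$. In
(I), (IV) and (V), $e^{-tL}f$ means the integral of $f$ against $G_t$. This is
a smooth function for every $f$ in the spaces below, see
Proposition~\ref{pro:conv}.

\begin{Theorem}[{\cite[Theorems~3.1 and~3.7]{NSS}}]\label{thm:main}
Let $\alpha\in(-1,\infty)^d$ and $1\le p<\infty$, and let $W\in A_p^\alpha$
satisfy $\sigma_iW=W$ for all $i$. In both settings the operators {\rm (I)},
{\rm (IV)} and {\rm (V)} are bounded on $L^p(Wd\mu)$ if $p>1$, and from
$L^1(Wd\mu)$ to weak $L^1(Wd\mu)$ if $p=1$. The operators {\rm (II)} and
{\rm (III)} have linear extensions with the same properties.
\end{Theorem}

Several Laguerre--Dunkl cases predate \cite{NSS}. For
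$\alpha\in[-1/2,\infty)^d$, Nowak and Stempak treated (I), first order Riesz
transforms \cite{NoSt3} and imaginary powers \cite{NoSt4}, while Szarek treated
(III) \cite{Sz2} and the square functions with $n+m=1$ \cite{Sz3}. A full
account is given in \cite[Section~3.1]{NSS}. None of these results is used
here.

All we need to know about the size of the heat kernel is contained in the next
statement, which is proved in Section~\ref{sec:ker}. Put
\begin{gather*}
Q_t(x,y)=t^{N/2}PG_t(x,y),\qquad Q_tf(x)=\int_{\R^d}Q_t(x,y)f(y)\,d\mu(y).
\end{gather*}

\begin{Theorem}\label{thm:gauss}
There is $c>0$ such that for all $x,y\in\R^d$ and $t>0$
\begin{gather}
|G_t(x,y)|\lesssim e^{-\lambda_0t}H^c_{\sqrt{\tanh t}}(x,y),\label{G}\\
|Q_t(x,y)|+\sqrt t\,\|\nabla_{\!x,y}Q_t(x,y)\|\lesssim H^c_{\sqrt t}(x,y).\label{Q}
\end{gather}
\end{Theorem}

Differentiating under the integral sign (Proposition~\ref{pro:conv}) and using
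\eqref{heateq}, we have
\begin{gather}\label{QP}
Q_tf=t^{N/2}Pe^{-tL}f=(-1)^mt^{N/2}\partial_t^mDe^{-tL}f .
\end{gather}

\subsection{Auxiliary operators}

Let $N\ge1$ and $\psi\in L^\infty(0,\infty)$. Fix
$\varphi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$, and set
\begin{gather*}
\varphi_t(x,z)=\varphi\Big(\frac{x-z}{\sqrt t}\Big)V(z,\sqrt t)^{-1/2}.
\end{gather*}
By \eqref{V1}--\eqref{V3},
\begin{gather}\label{phi}
\|\varphi_t(\cdot,z)\|_2+\|\varphi_t(x,\cdot)\|_2
+\sqrt t\,\|\nabla_{\!x}\varphi_t(x,\cdot)\|_2\lesssim1 .
\end{gather}
For $j\ge2$ let $E_j=[1/j,j]$. We introduce three linear operators, each with
values in a Hilbert space~$\B$:
\begin{alignat*}{2}
\Lambda^1_jf(x)&=\int_{E_j}\psi(t)Q_tf(x)\,\frac{dt}t,&\qquad\B&=\C,\\
\Lambda^2_jf(x)&=\big\{Q_tf(x)\big\}_{t\in E_j},&\B&=L^2(E_j,dt/t),\\
\Lambda^3_jf(x)&=\big\{\varphi_t(x,z)Q_tf(z)\big\}_{z\in\R^d,\,t\in E_j},&
\B&=L^2\big(\R^d\times E_j,d\mu(z)\,dt/t\big).
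\end{alignat*}
Their kernels $K^1_j$, $K^2_j$, $K^3_j$ are obtained by writing $Q_t(\cdot,y)$
in place of $Q_tf$. Since $E_j$ and $\supp\varphi$ are compact, these are
smooth $\B$-valued functions on all of $\R^d\times\R^d$, and by Fubini's
theorem
\begin{gather}\label{assoc}
\Lambda^l_jf(x)=\int_{\R^d}K^l_j(x,y)f(y)\,d\mu(y),\qquad x\in\R^d,\quad l=1,2,3,
\end{gather}
for bounded $f$ with compact support.

\begin{Proposition}\label{pro:L2}
The operators $\Lambda^l_j$ are bounded from $L^2(d\mu)$ to $L^2_\B(d\mu)$
uniformly in $j$. Each of the operators {\rm (II)} and {\rm (IIIa)} is the
strong limit of $\Lambda_j^1$ in $L^2(d\mu)$, for suitable $P$ and $\psi$.
\end{Proposition}

\begin{proof}
By \eqref{Q} and \eqref{max} the $Q_t$ are uniformly bounded on $L^2(d\mu)$,
and by \eqref{QP} $Q_th_k=t^{N/2}e^{-t\lambda_k}Ph_k$. Hence \eqref{orth} gives
\begin{gather*}
\int_0^\infty\|Q_tf\|_2^2\,\frac{dt}t\lesssim\sum_k|\langle f,h_k\rangle|^2
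\int_0^\infty(t\lambda_k)^Ne^{-2t\lambda_k}\,\frac{dt}t\simeq\|f\|_2^2 .
\end{gather*}
This bounds $\Lambda^2_j$. It also bounds $\Lambda^3_j$, if we integrate first
in $x$ and use \eqref{phi}. Next,
\begin{gather*}
\Lambda^1_jf=\sum_kc_{j,k}\langle f,h_k\rangle Ph_k,\qquad
c_{j,k}=\int_{E_j}\psi(t)t^{N/2}e^{-t\lambda_k}\,\frac{dt}t,\qquad
|c_{j,k}|\le\|\psi\|_\infty\Gamma(N/2)\lambda_k^{-N/2}.
\end{gather*}
By \eqref{orth} and dominated convergence, the $\Lambda^1_j$ are uniformly
bounded and converge strongly to the operator given by the same series with
$(0,\infty)$ in place of $E_j$. The limit is (II) when $P=D$ and
$\psi=1/\Gamma(n/2)$, and it is (IIIa) when $P=L$.
\end{proof}

The standard estimates are obtained by integrating \eqref{Q}; this is done at
the end of Section~\ref{sec:ker}.

\begin{Proposition}\label{pro:std}
The kernels $K=K^l_j$, $l=1,2,3$, satisfy, uniformly in $j$,
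\begin{gather*}
\|K(x,y)\|_\B+\rho(x,y)\|\nabla_{\!x,y}K(x,y)\|_\B
\lesssim\frac1{V(x,\rho(x,y))},\qquad\rho(x,y)>0 .
\end{gather*}
\end{Proposition}

\subsection{Proof of Theorem~\ref{thm:main}}

We use the following case of the vector-valued theory on spaces of homogeneous
type \cite{RRT,RT}. A modern proof by sparse domination is in
\cite[Sections~4 and~6]{Lo}; for the weighted weak type see also \cite{FN}.
Recall from \eqref{V3} that $V$ is comparable to the measure of balls in $X$.

\begin{CZ}
Let $\B$ be a separable Hilbert space and let
$\Lambda\colon L^2(X,d\mu)\to L^2_\B(X,d\mu)$ be linear, of norm at most $C_0$.
Suppose that $\Lambda f(x)=\int_XK(x,y)f(y)\,d\mu(y)$ for almost all
$x\notin\supp f$ whenever $f$ is bounded with compact support, and that for
$x\ne y$ and $\|x-x'\|\le\|x-y\|/2$
\begin{gather*}
\|K(x,y)\|_\B\le\frac{C_0}{V(x,\|x-y\|)},\\
\|K(x,y)-K(x',y)\|_\B+\|K(y,x)-K(y,x')\|_\B
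\le\frac{\|x-x'\|}{\|x-y\|}\,\frac{C_0}{V(x,\|x-y\|)} .
\end{gather*}
Let $1\le p<\infty$ and $U\in A_p^{\alpha,+}$. Then, for $f$ as above, the norm
of $\|\Lambda f\|_\B$ in $L^p(Ud\mu)$ if $p>1$, and in weak $L^1(Ud\mu)$ if
$p=1$, is at most $C\|f\|_{L^p(Ud\mu)}$, where $C$ depends only on $C_0$, $d$,
$\alpha$, $p$ and $U$.
\end{CZ}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\|\cdot\|_*$ be the norm of $L^p(Wd\mu)$ if $p>1$, and the quasi-norm of
weak $L^1(Wd\mu)$ if $p=1$. For (II) and (III) it suffices to prove the bound
on the dense subspace $L^2(d\mu)\cap L^p(Wd\mu)$.

\textbf{The cases (I) and (IIIb).} By \eqref{G} and \eqref{max},
$|e^{-tL}f|\lesssim e^{-\lambda_0t}\M f$. So the maximal function and
$\mathfrak m(L)f=\int e^{-tL}f\,d\nu(t)$ are both dominated by a multiple of
$\M f$.

\textbf{The cases (II), (IIIa), (IV) and (V).} We first show that
\begin{gather}\label{unif}
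\big\|\,\|\Lambda^l_jf\|_\B\big\|_*\lesssim\|f\|_{L^p(Wd\mu)}
\end{gather}
for bounded compactly supported $f$, uniformly in $j$. By \eqref{assoc},
\begin{gather*}
\Lambda^l_jf(\eps x)=\sum_{\eps'\in\{-1,1\}^d}
\int_XK^l_j(\eps x,\eps'y)f(\eps'y)\,d\mu(y),\qquad x\in X,\quad\eps\in\{-1,1\}^d .
\end{gather*}
Consider the operator on $X$ with kernel $K^l_j(\eps x,\eps'y)$. Up to
reflections it is the part of $\Lambda^l_j$ acting between two orthants, so it
is bounded on $L^2$ by Proposition~\ref{pro:L2}. Since
$\rho(\eps x,\eps'y)=\|x-y\|$ for $x,y\in X$, Proposition~\ref{pro:std} gives
the size condition. It also gives the smoothness condition, by integration of
the gradient along the segment $[x,x']\subset X$. Indeed, for $\xi$ in this
segment $\|\xi-y\|\simeq\|x-y\|$, and
$V(\xi,\|\xi-y\|)\simeq V(y,\|\xi-y\|)\simeq V(x,\|x-y\|)$ by \eqref{V1} and
\eqref{V2}. We apply the Calder\'on--Zygmund theorem with $U=W|_X$ and sum over
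$\eps$ and $\eps'$. As $W$ and $\mu$ are reflection invariant, \eqref{unif}
follows.

Now let $f\in L^p(Wd\mu)$ and $f_j=f\chi_{\{\|x\|\le j,\ |f|\le j\}}$. By
dominated convergence $Q_tf_j(x)\to Q_tf(x)$ for all $x$ and $t$. Fatou's
lemma, together with \eqref{QP}, \eqref{V2} and \eqref{V3}, yields
\begin{gather*}
g(f)(x)\le\liminf_{j\to\infty}\|\Lambda^2_jf_j(x)\|_\B,\qquad
S(f)(x)\lesssim\liminf_{j\to\infty}\|\Lambda^3_jf_j(x)\|_\B .
\end{gather*}
If also $f\in L^2(d\mu)$, then by Proposition~\ref{pro:L2} the image of $f$
under (II) or (IIIa) is the limit of $\Lambda^1_jf_j$ in $L^2(d\mu)$, hence
almost everywhere along a subsequence. In all four cases the required bound now
follows from \eqref{unif}, because
$\|\liminf F_j\|_*\le\liminf\|F_j\|_*$ for $F_j\ge0$.
\end{proof}

\section{Kernel estimates and the proofs of Theorem~\ref{thm:gauss} and
Proposition~\ref{pro:std}}\label{sec:ker}

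The arguments of this section rely only on Section~\ref{sec:prel}.

\subsection{Preparatory results}

Throughout the section we write
\begin{gather*}
r=\sqrt{\tanh t}\in(0,1),\qquad
\Phi=\Phi_t(x,y)=\frac{\rho(x,y)^2}{r^2}+r^2\big(\|x\|^2+\|y\|^2\big).
\end{gather*}
Let $\K$ be the vector space of families $F=\{F_t\}_{t>0}$ of entire functions
on $\C^d\times\C^d$ with the following property. There is $c>0$ such that for
every $R>0$, with some constant $C_R$,
\begin{gather}\label{class}
|F_t(z,w)|\le C_R\,\frac{e^{-\lambda_0t}}{V(x,r)}\,e^{-c\Phi_t(x,y)}
\qquad\text{whenever}\quad\|z-x\|\le Rr,\quad\|w-y\|\le Rr .
\end{gather}
Here $t>0$, the points $x,y\in\R^d$ are real, and $z,w\in\C^d$.

\begin{Lemma}\label{lem:heat}
The heat kernel $\{G_t\}$ belongs to $\K$.
\end{Lemma}

\begin{proof}
Both $G_t$ and the right-hand side of \eqref{class} are products over the
coordinates, so we may take $d=1$. Let $|z-x|,|w-y|\le Rr$; implicit constants
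may depend on $R$. For $s=\sinh2t$ we have $2\coth2t=r^{-2}+r^2$ and
$2/s=r^{-2}-r^2$. Therefore
\begin{gather*}
\frac{\coth2t}2\big(z^2+w^2\big)\mp\frac{zw}s=\frac{q_\pm(z,w)}4,\qquad
q_\pm(z,w)=\frac{(z\mp w)^2}{r^2}+r^2(z\pm w)^2,
\end{gather*}
and \eqref{mehler} and \eqref{bessel} give
\begin{gather}\label{three}
|G_t(z,w)|\lesssim s^{-\alpha-1}\Big(1+\frac{|zw|}s\Big)^{-\alpha-1/2}
\max_\pm e^{-\re q_\pm(z,w)/4}.
\end{gather}

We begin with the exponential. The numbers $(z\mp w)/r$ and $r(z\pm w)$ lie
within $2R$ of the real numbers $(x\mp y)/r$ and $r(x\pm y)$. Since
$\re(\xi+\eta)^2\ge\xi^2/2-3|\eta|^2$ for $\xi\in\R$ and $\eta\in\C$, we get
$\re q_\pm(z,w)\ge q_\pm(x,y)/2-24R^2$. Further,
$q_\pm(x,y)\ge\rho(x,y)^2/r^2$ and, because $r<1$,
$q_\pm(x,y)\ge2r^2(x^2+y^2)$. Thus $q_\pm(x,y)\ge\Phi/2$, and the last factor in
\eqref{three} is $\lesssim e^{-\Phi/16}$.

For the middle factor we claim that
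\begin{gather}\label{ratio}
\frac1{1+\Phi}\lesssim\frac{1+|zw|/s}{(1+|x|/r)^2}\lesssim1+\Phi .
\end{gather}
If $t\ge1$, then $r\simeq1$ and $s>1$, so the numerator and the denominator
both lie between $1$ and a multiple of $1+\Phi$. If $t<1$, then $s\simeq r^2$
and the numerator is comparable to $(1+\sqrt{|zw|}/r)^2$. The number
$\sqrt{|zw|}$ lies between $|z|$ and $|w|$, so it differs from $|x|$ by at most
$Rr+\rho(x,y)\le r(R+\sqrt\Phi)$. Now \eqref{ratio} follows from the inequality
$(1+\xi)/(1+\eta)\le1+|\xi-\eta|$, valid for $\xi,\eta\ge0$.

Finally, $s=2r^2\cosh^2t\simeq r^2e^{2t}$. Whatever the sign of $\alpha+1/2$,
we conclude that
\[
|G_t(z,w)|\lesssim
\frac{e^{-(2\alpha+2)t}}{r^{2\alpha+2}(1+|x|/r)^{2\alpha+1}}\,
(1+\Phi)^{|\alpha+1/2|}e^{-\Phi/16}
\lesssim\frac{e^{-\lambda_0t}}{V(x,r)}\,e^{-\Phi/32}.\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:stable}
The space $\K$ is preserved by multiplication by $r$ and by $rz_i$, and by the
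operators $\sigma_i$, $r\partial_{z_i}$, $r\partial_{w_i}$ and $rT_i$.
Consequently, it is preserved by $r^NP$.
\end{Lemma}

\begin{proof}
Let $F\in\K$ and let $x$, $y$, $z$, $w$ be as in \eqref{class}. We have $r<1$
and $r|z_i|\le\sqrt\Phi+R$, and the latter factor is absorbed by halving $c$.
The operator $\sigma_i$ preserves $\K$ because the right-hand side of
\eqref{class} does not change when $x$ is replaced by $\sigma_ix$. Cauchy's
inequality on a circle of radius $r$ shows that $r\partial_{z_i}F$ and
$r\partial_{w_i}F$ satisfy \eqref{class} with the constant $C_{R+1}$.

To handle $rT_i$ it remains to consider
\begin{gather*}
\widetilde F_t(z,w)=\frac r{z_i}\big(F_t(z,w)-F_t(\sigma_iz,w)\big),
\end{gather*}
which is entire since the difference vanishes for $z_i=0$. If $|z_i|\ge r$,
then $\widetilde F$ satisfies \eqref{class} with the constant $2C_R$. If
$|z_i|<r$, then $\widetilde F_t(z,w)$ is the mean of $\widetilde F_t(z',w)$ over
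the circle $z'=z+2r\zeta e_i$, $|\zeta|=1$. On this circle $|z_i'|\ge r$ and
$\|z'-x\|\le(R+2)r$, so the previous case gives \eqref{class} with the constant
$2C_{R+2}$.

Each of $r\mathfrak D_i$, $r\mathfrak D_i^*$, $r\mathbb D_i$ and $r^2L$ is a
linear combination of compositions of the operators just treated, and $r$
depends on $t$ only. This proves the last assertion.
\end{proof}

\subsection{Proofs of the Gaussian and standard estimates}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
By the two lemmas the families $G_t$, $r^NPG_t$, $r^{N+1}\partial_{z_i}PG_t$
and $r^{N+1}\partial_{w_i}PG_t$ belong to $\K$. Taking $z=x$ and $w=y$ in
\eqref{class}, we see that for some $c>0$ they are all
$\lesssim e^{-\lambda_0t}H^c_r(x,y)$ in absolute value. This contains
\eqref{G}. Put $u=\sqrt t/r$. Since $t/(1+t)\le\tanh t\le t$, we have
$1\le u\le\sqrt{1+t}$. Using \eqref{V1}, we bound the left-hand side of
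\eqref{Q} by a multiple of
\[
u^{N+1}e^{-\lambda_0t}H^c_r(x,y)\le u^{N+1+b}e^{-\lambda_0t}H^c_{\sqrt t}(x,y)
\lesssim H^c_{\sqrt t}(x,y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:std}]
For $l=1,2$ let $\kappa_t(x,y)=Q_t(x,y)$. For $l=3$ let
$\kappa_t(x,y)=\varphi_t(x,\cdot)Q_t(\cdot,y)\in L^2(d\mu)$, and read $|\cdot|$
below as the norm of that space. In all cases
\begin{gather}\label{kappa}
|\kappa_t(x,y)|+\sqrt t\,|\nabla_{\!x,y}\kappa_t(x,y)|
\lesssim H^{c/2}_{\sqrt t}(x,y).
\end{gather}
For $l=1,2$ this is contained in \eqref{Q}. For $l=3$, note that on the support
of $\varphi_t(x,\cdot)$ we have $\|x-z\|\le2\sqrt t$. There
$\rho(x,y)^2\le2\rho(z,y)^2+8t$, and so
$H^c_{\sqrt t}(z,y)\lesssim H^{c/2}_{\sqrt t}(x,y)$ by \eqref{V2}. Thus
\eqref{kappa} follows from \eqref{Q} and \eqref{phi}.

Write $\rho=\rho(x,y)$ and $u=\rho/\sqrt t$. By \eqref{V1},
$V(x,\rho)\le(u^a+u^b)V(x,\sqrt t)$ for all $t>0$. Hence \eqref{kappa} gives
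\begin{gather*}
|\kappa_t(x,y)|+\rho\,|\nabla_{\!x,y}\kappa_t(x,y)|
\lesssim\frac{(1+u)(u^a+u^b)e^{-cu^2/2}}{V(x,\rho)} .
\end{gather*}
The substitution $t\mapsto u$ turns $dt/t$ into $2\,du/u$, and since $a>0$ the
numerator belongs to both $L^1(du/u)$ and $L^2(du/u)$ on $(0,\infty)$. Taking
the $L^1(dt/t)$ norm for $l=1$, where $\psi$ is bounded, and the $L^2(dt/t)$
norm for $l=2,3$, we obtain the assertion.
\end{proof}

\appendix
\section{Appendix}

\begin{Proposition}\label{pro:conv}
Let $1\le p<\infty$, $W\in A_p^\alpha$ and $f\in L^p(Wd\mu)$. The integrals
defining $e^{-tL}f(x)$ and $Q_tf(x)$ converge absolutely for all $x\in\R^d$ and
$t>0$, they are smooth in $(x,t)$, and \eqref{QP} holds.
\end{Proposition}

\begin{proof}
Since $Mf$ is finite at some point, $\int_{B(0,R)}|f|\,d\mu=O(R^b)$ as
$R\to\infty$. So $e^{-\delta\|y\|^2}f(y)$ is $\mu$-integrable for every
$\delta>0$. Let $F\in\K$ and let $(z,t)$ range over a compact subset of
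$\C^d\times(0,\infty)$. Then \eqref{class} with $x=0$, $w=y$ and large $R$ gives
$|F_t(z,y)|\le Ce^{-\delta\|y\|^2}$ for some $C,\delta>0$. Therefore
$\int F_t(z,y)f(y)\,d\mu(y)$ converges absolutely and is entire in $z$, and
$\partial_{z_i}$ may be taken under the integral sign. The same is clear for
$\sigma_i$ and for multiplication by $z_i$. It follows for $T_i$, first where
$z_i\ne0$ and then by continuity. By Lemmas~\ref{lem:heat}
and~\ref{lem:stable} this can be iterated starting from $F=G$, which proves the
first equality in \eqref{QP}. By \eqref{heateq} and the same lemmas, all
derivatives of $DG_t(z,y)$ in $t$ and $z$ have majorants of the same kind. This
gives the smoothness and the second equality.
\end{proof}

\begin{thebibliography}{99}\small\itemsep=0pt

\bibitem{ABDH} Anker J.-Ph., Ben Salem N., Dziuba\'nski J., Hamda N., The Hardy
space $H^1$ in the rational Dunkl setting, \emph{Constr. Approx.} \textbf{42}
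(2015), 93--128, arXiv:1309.5567.

\bibitem{ADH} Anker J.-Ph., Dziuba\'nski J., Hejna A., Harmonic functions,
conjugate harmonic functions and the Hardy space $H^1$ in the rational Dunkl
setting, \emph{J.~Fourier Anal. Appl.} \textbf{25} (2019), 2356--2418,
arXiv:1802.06607.

\bibitem{Bui} Bui T.A., Weighted norm inequalities of higher-order Riesz
transforms associated with Laguerre expansions, arXiv:2504.10895.

\bibitem{BD} Bui T.A., Duong X.T., Hardy spaces and Campanato spaces associated
with Laguerre expansions and higher order Riesz transforms, arXiv:2504.09867.

\bibitem{Cal} Calder\'on A.P., Inequalities for the maximal function relative
to a metric, \emph{Studia Math.} \textbf{57} (1976), 297--306.

\bibitem{CaSz} Castro A.J., Szarek T.Z., On fundamental harmonic analysis
operators in certain Dunkl and Bessel settings, \emph{J.~Math. Anal. Appl.}
\textbf{412} (2014), 943--963, arXiv:1304.2904.

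\bibitem{Da} Davies E.B., Non-Gaussian aspects of heat kernel behaviour,
\emph{J.~London Math. Soc.} \textbf{55} (1997), 105--125.

\bibitem{D} Dunkl C.F., Differential-difference operators associated to
reflection groups, \emph{Trans. Amer. Math. Soc.} \textbf{311} (1989),
167--183.

\bibitem{FN} Frey D., Nieraeth Z., Weak and strong type $A_1$--$A_\infty$
estimates for sparsely dominated operators, \emph{J.~Geom. Anal.} \textbf{29}
(2019), 247--282, arXiv:1707.05212.

\bibitem{HLLSW} Han Y., Lee M.-Y., Li J., Sawyer E., Wu L., Calder\'on-type
commutators and chamber lifting in the Dunkl setting, arXiv:2605.25808.

\bibitem{Leb} Lebedev N.N., Special functions and their applications, Dover,
New York, 1972.

\bibitem{Ler} Lerner A.K., On sharp aperture-weighted estimates for square
functions, \emph{J.~Fourier Anal. Appl.} \textbf{20} (2014), 784--800,
arXiv:1301.1051.

\bibitem{Lo} Lorist E., On pointwise $\ell^r$-sparse domination in a space of
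homogeneous type, \emph{J.~Geom. Anal.} \textbf{31} (2021), 9366--9405,
arXiv:1907.00690.

\bibitem{NoSt3} Nowak A., Stempak K., Riesz transforms for the Dunkl harmonic
oscillator, \emph{Math.~Z.} \textbf{262} (2009), 539--556, arXiv:0802.0474.

\bibitem{NoSt4} Nowak A., Stempak K., Imaginary powers of the Dunkl harmonic
oscillator, \emph{SIGMA} \textbf{5} (2009), 016.

\bibitem{NoSt5} Nowak A., Stempak K., A symmetrized conjugacy scheme for
orthogonal expansions, \emph{Proc. Roy. Soc. Edinburgh Sect.~A} \textbf{143}
(2013), 427--443.

\bibitem{NSS} Nowak A., Stempak K., Szarek T.Z., On harmonic analysis operators
in Laguerre--Dunkl and Laguerre-symmetrized settings, \emph{SIGMA} \textbf{12}
(2016), 096, arXiv:1602.05369.

\bibitem{NoSz} Nowak A., Szarek T.Z., Calder\'on--Zygmund operators related to
Laguerre function expansions of convolution type, \emph{J.~Math. Anal. Appl.}
\textbf{388} (2012), 801--816, arXiv:1102.1633.

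\bibitem{Ro} Rosenblum M., Generalized Hermite polynomials and the Bose-like
oscillator calculus, \emph{Oper. Theory Adv. Appl.} \textbf{73} (1994),
369--396, arXiv:math/9307224.

\bibitem{RRT} Rubio de Francia J.L., Ruiz F.J., Torrea J.L.,
Calder\'on--Zygmund theory for operator-valued kernels, \emph{Adv. Math.}
\textbf{62} (1986), 7--48.

\bibitem{RT} Ruiz F.J., Torrea J.L., Vector-valued Calder\'on--Zygmund theory
and Carleson measures on spaces of homogeneous nature, \emph{Studia Math.}
\textbf{88} (1988), 221--243.

\bibitem{Sz2} Szarek T.Z., Multipliers of Laplace transform type in certain
Dunkl and Laguerre settings, \emph{Bull. Aust. Math. Soc.} \textbf{85} (2012),
177--190, arXiv:1101.4139.

\bibitem{Sz3} Szarek T.Z., On Lusin's area integrals and $g$-functions in
certain Dunkl and Laguerre settings, \emph{Math. Nachr.} \textbf{285} (2012),
1517--1542, arXiv:1011.0898.

\end{thebibliography}
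\end{document}
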